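\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\pv}{\mathrm{p.v.}\!}
\DeclareMathOperator{\osc}{osc}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1: {\bf #2}}.}

\begin{document}

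\title[Flocking with short-range topological kernels]{A Lyapunov functional for flocking\\ with short-range topological kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of the flocking theorem of Shvydkoy and Tadmor for alignment dynamics with short-range topological communication. The squared oscillation of the velocity, plus a multiple of the kinetic energy, satisfies a linear differential inequality with rate proportional to the minimum of the density. Under the original hypothesis this improves the root-logarithmic rate of alignment to an algebraic one. We also give an elementary proof of global regularity in one dimension, where a single two-point maximum principle replaces both the De Giorgi method and the Schauder estimates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
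\section{Introduction and statement of main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Emergent dynamics -- metric and topological kernels}
How does a crowd agree on a common velocity when each of its members listens only to those nearby? For a crowd with density $\rho$ and velocity $\bu$ on the torus $\T^n=(\R/2\pi\mathbb{Z})^n$, this is a question about the large-time behavior of the Euler alignment system
\begin{equation}\label{e:main}
\left\{
\begin{aligned}
\rho_t+\nabla\cdot(\rho\bu)&=0,\\
\bu_t+\bu\cdot\nabla\bu&=\pv\int\phi(\bx,\by)\big(\bu(\by)-\bu(\bx)\big)\rho(\by)\dd\by,
\end{aligned}\right.
\end{equation}
the hydrodynamic form of the Cucker--Smale model \cite{CS,HT}. A symmetric kernel $\phi$ conserves the mass $M=\int\rho$ and the mean velocity $\bu_\infty=M^{-1}\int\rho\bu$. \emph{Flocking} means decay of the amplitude
\[
\cA(t)=\max_{\bx,\by}|\bu(t,\bx)-\bu(t,\by)|\geq|\bu(t)-\bu_\infty|_\infty .
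\]

\medskip\noindent{\bf Metric kernels}. When $\phi$ depends on $|\bx-\by|$ and has long range, smooth solutions flock exponentially fast \cite{TT}. When the range is short, information must be relayed through the crowd, and the known criteria involve connectivity \cite{MPT,Sh} or a spectral gap \cite{ST,Ta}. On the torus the typical requirement is that $\rho_-(t)=\min\rho(t,\cdot)$ decay no faster than $t^{-1/2}$.

\medskip\noindent{\bf Topological kernels}. Shvydkoy and Tadmor \cite{ST} proposed to strengthen communication where the crowd is thin, by setting
\begin{equation}\label{e:kernel}
\phi(\bx,\by)=\frac{\psi(|\bx-\by|)}{m_t(\Omega(\bx,\by))},\qquad
\psi(r)=\frac{h(r)}{r^\alpha},\qquad m_t(\Omega)=\int_\Omega\rho(t,\bz)\dd\bz .
\end{equation}
Here $0<\alpha<2$, and $\Omega(\bx,\by)$ is the region between $\bx$ and $\by$ defined in \eqref{e:region}. The cut-off $h\geq0$ is smooth and compactly supported, with $h\geq h_0>0$ on $[0,R_0)$. Decreasing $R_0$, we assume $R_0\leq1$. The main theorem of their paper \cite[Theorem 1.3]{ST} states that for global smooth solutions
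\begin{equation}\label{e:ST}
\rho(t,\bx)\geq\frac{c}{1+t}\qquad\Longrightarrow\qquad|\bu(t)-\bu_\infty|_\infty\lesssim\frac1{\sqrt{\ln t}} .
\end{equation}

\subsection{Flocking -- one differential inequality}
Our first result contains \eqref{e:ST}. We call a solution \emph{classical} if $\rho>0$, both $\rho$ and $\bu$ are $C^1$ in $(t,\bx)$, and $\nabla^2\bu$ is continuous.

\begin{theorem}[{\bf Flocking with topological kernels}]\label{t:flock}
There are constants $C,\kappa>0$, depending only on $n,R_0,h_0$, such that every classical solution of \eqref{e:main}, \eqref{e:kernel} on $\T^n$ satisfies
\begin{equation}\label{e:rate}
\cA(t)\leq C\cA(0)\exp\Big(-\frac{\kappa}{M}\int_0^t\rho_-(s)\dd s\Big).
\end{equation}
In particular, if $\rho\geq c/(1+t)$, then $|\bu(t)-\bu_\infty|_\infty\leq C\cA(0)(1+t)^{-\kappa c/M}$.
\end{theorem}

We keep three ideas of \cite{ST}: the inclusion of communication regions in balls, the evaluation of the equation at the extrema of the velocity, and the comparison of mass averages along a chain of balls. In \cite{ST} these are combined through conditional measures of level sets, a weighted Campanato seminorm, Chebyshev's inequality, and the selection of a good time in each interval $[T,T^A]$. None of this is needed. At every instant the three ideas bound the oscillation $D$ of a velocity component in terms of $-D'$ and the dissipation of the energy $V$. It follows that $D^2+\mathrm{const}\cdot V$ is a Lyapunov functional. Since this functional is comparable to $D^2$, Gr\"onwall's lemma ends the proof. We are not aware of an earlier improvement of the rate in \eqref{e:ST}.

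\subsection{Global regularity -- a two-point maximum principle}
In one dimension the hypotheses of Theorem~\ref{t:flock} can be verified for all non-vacuous data. This is the regularity theorem \cite[Theorem 1.5]{ST}, which we reprove in the following form. Put
\[
e_0(x)=u_0'(x)+\pv\int\phi(x,y)\big(\rho_0(y)-\rho_0(x)\big)\dd y ,
\]
with $\phi$ evaluated at $t=0$.

\begin{theorem}[{\bf Global regularity in 1D}]\label{t:1D}
Let $n=1$, $1\leq\alpha<2$, and let $s\geq2$ be real. For any $(\rho_0,u_0)\in H^{s+\alpha}\times H^{s+1}$ with $\rho_0>0$, the system \eqref{e:main}, \eqref{e:kernel} has a unique global solution in the class
\begin{equation}\label{e:class}
\rho\in C_w(\R^+;H^{s+\alpha}),\qquad u\in C_w(\R^+;H^{s+1})\cap L^2_{\rm loc}(\R^+;H^{s+1+\frac\alpha2}).
\end{equation}
It obeys $c/(1+t)\leq\rho\leq C$, and so flocks at an algebraic rate. Moreover,
\begin{equation}\label{e:iff}
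\rho\in L^2_{\rm loc}(\R^+;H^{s+1+\frac\alpha2})\quad\Longleftrightarrow\quad e_0\in H^{s+1-\frac\alpha2}.
\end{equation}
\end{theorem}

\begin{remark}[{\bf A correction}]
In \cite[Theorem 1.5]{ST} the left side of \eqref{e:iff} is asserted for all data. That part of the statement fails for $\rho_0\equiv1$ and $u_0\in H^{s+1}\setminus H^{s+2-\alpha/2}$, since then $e_0=u_0'$. All its other assertions are contained in Theorem~\ref{t:1D}. The later local theory \cite{RS,LRS} is stated in the class \eqref{e:class}.
\end{remark}

The proof in \cite{ST} obtains H\"older continuity of the density from Schauder theory when $\alpha>1$, and from an extension of the De Giorgi scheme of \cite{CCV} when $\alpha=1$. It then climbs to $H^{s+\alpha}$ through a hierarchy of pointwise commutator estimates. We work instead in mass coordinates, where the system is one scalar equation. The key observation, Lemma~\ref{l:drift}, is that the drift created by the asymmetry of the kernel is controlled by the velocity, and hence by the maximum principle. H\"older continuity then follows from a direct comparison of two points, for all $1\leq\alpha<2$ at once. No regularity or existence theorem for nonlocal equations is invoked.

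Several tools are borrowed. The conserved quantity $e$ and the bounds on the density are due to \cite{ST}. Leslie and Peszek \cite{LP} used mass coordinates for purely topological kernels, and a first-order Lagrangian reduction like \eqref{e:scalar} for bounded topological kernels. Two-point maximum principles go back to \cite{IL,KNV}, and were applied to metric alignment in \cite{DKRT}. A barrier with a small exponent appears in \cite{Si}, and letting both points jump to one location is the basic coupling of jump processes, see \cite{LW}. For general H\"older estimates with non-even kernels and drift, see \cite{CD,SS}.

\subsection{Notation}
Functions on $\T^n$ are extended periodically, and the $\by$-integral in \eqref{e:main} is taken over $\R^n$. For a short-range cut-off, supported in $[0,\pi]$, this is the integral over $\T^n$. We write $|f|_p$ for the $L^p$-norm, $\langle f,g\rangle$ for the $L^2$ product, $\osc f=\max f-\min f$, and $\delta_zf=f(\cdot+z)-f$. The symbol $C_w$ denotes weak continuity in time. Theorem numbers in \cite{ST} refer to its arXiv version.

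%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two properties of the topological protocol}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Region of communication}
The region of \cite{ST} is obtained by rotating a parabolic arch about the segment $[\bx,\by]$:
\begin{equation}\label{e:region}
\Omega(\bx,\by)=\big\{(1-\theta)\bx+\theta\by+\bw:\ 0\leq\theta\leq1,\ \bw\perp\by-\bx,\ |\bw|\leq2\theta(1-\theta)|\bx-\by|\big\}.
\end{equation}
For $n=1$ it is the segment itself. The next inclusion is \cite[Claim 3.1]{ST}, for which we supply a proof.

\begin{lemma}\label{l:geom}
If $|\bx-\bz|<r/10$ and $|\by-\bz|<r$, then $\Omega(\bx,\by)\subset B(\bz,r)$.
\end{lemma}

\begin{proof}
Take $\bz=0$, and let $\ell=|\bx-\by|<1.1\,r$. Since $\bw\cdot\by=\bw\cdot\bx$, a point of $\Omega(\bx,\by)$ has squared length
\[
(1-\theta)|\bx|^2+\theta|\by|^2+\big(|\bw|^2-\theta(1-\theta)\ell^2\big)+2\bx\cdot\bw .
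\]
The bracket is nonpositive, because $4\theta(1-\theta)\leq1$. Also $2\bx\cdot\bw\leq4(1-\theta)|\bx|\ell\leq0.44(1-\theta)r^2$. The total is at most $\theta|\by|^2+0.45(1-\theta)r^2<r^2$.
\end{proof}

Fix $r=R_0/2$, $\delta=r/10$ and $\lambda=h_0$. As $\psi\geq h_0$ on $(0,R_0)$, the lemma gives
\begin{equation}\label{e:lower}
\phi(\bx,\by)\geq\frac{\lambda}{m_t(B(\bz,r))}\qquad\text{for all }\bx\in B(\bz,\delta),\ \by\in B(\bz,r).
\end{equation}

\subsection{Energy balance}
For a classical solution the principal value in \eqref{e:main} converges uniformly. Indeed, the regions $\Omega(\bx,\bx\pm\bz)$ are reflections of each other, so their masses are of order $|\bz|^n$ and differ by $O(|\bz|^{n+1})$. The contributions of $\by=\bx\pm\bz$ therefore add up to $O(|\bz|^{2-n-\alpha})$.

Let $u=\bu\cdot\mathbf{e}$ and $u_\infty=\bu_\infty\cdot\mathbf{e}$, where $\mathbf{e}$ is a unit vector. Test the equation for $u$ with $\rho$ and with $\rho u$, and symmetrize the truncated integrals. We find that $u_\infty$ is constant in time, and that
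\begin{equation}\label{e:energy}
V'=-E,\qquad V=\int_{\T^n}|u-u_\infty|^2\rho\dd\bx,\qquad E=\int_{\T^n}\Gamma\rho\dd\bx,
\end{equation}
where $\Gamma(\bx)=\int\phi(\bx,\by)|u(\by)-u(\bx)|^2\rho(\by)\dd\by$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flocking of smooth solutions}\label{s:flock}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[{\bf Proof of Theorem \ref{t:flock}}]
Let $u=\bu\cdot\mathbf{e}$ and $D(t)=\osc u(t,\cdot)$. Define the local mass averages of $u$, and the least fraction of mass in a small ball, by
\[
a(\bz)=\frac1{m_t(B(\bz,r))}\int_{B(\bz,r)}u\rho\dd\by,\qquad
\mu(t)=\frac1M\min_{\bz}m_t\big(B(\bz,\delta/2)\big)\in(0,1].
\]

\step{1}{the energy dissipation controls the averages}
By Jensen's inequality and \eqref{e:lower},
\[
|u(\bx)-a(\bz)|^2\leq\Gamma(\bx)/\lambda\qquad\text{for }\bx\in B(\bz,\delta).
\]
If $|\bz-\bz'|\leq\delta$, then $|a(\bz)-a(\bz')|^2\leq4\Gamma(\bx)/\lambda$ for all $\bx$ in the ball of radius $\delta/2$ about the midpoint of $\bz$ and $\bz'$. Integrating over this ball against $\rho\dd\bx$ gives $M\mu\,|a(\bz)-a(\bz')|^2\leq4E/\lambda$. Any two points of $\T^n$ are joined by $N=\lceil\pi\sqrt n/\delta\rceil$ such steps, so
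\begin{equation}\label{e:osca}
\lambda\mu\,(\osc a)^2\leq 4N^2E/M .
\end{equation}

\step{2}{the extrema move toward the averages}
The function $u_+(t)=\max u(t,\cdot)$ is locally Lipschitz. For almost every $t$, its derivative equals $u_t(t,\bx_+)$ at a point of maximum $\bx_+$. There $\nabla u=0$ and the alignment integrand is nonpositive. Keeping only $\by\in B(\bx_+,r)$ and using \eqref{e:lower} with $\bx=\bz=\bx_+$, we get
\[
u_+'\leq-\lambda\big(u_+-a(\bx_+)\big)\leq0 .
\]
Likewise $u_-'\geq\lambda(a(\bx_-)-u_-)\geq0$ for the minimum. Hence $D'\leq0$ and $D'\leq-\lambda D+\lambda\osc a$. Multiplying the latter by $2D$,
\begin{equation}\label{e:D2}
(D^2)'\leq-\lambda D^2+\lambda(\osc a)^2 .
\end{equation}

\step{3}{the Lyapunov functional}
Since $(D^2)'\leq0$ and $\mu\leq1$, the bounds \eqref{e:D2}, \eqref{e:osca} and the energy balance \eqref{e:energy} give
\[
(D^2)'\leq\mu\,(D^2)'\leq-\lambda\mu D^2-4N^2V'/M .
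\]
Set $\cH=D^2+4N^2V/M$. As $V\leq MD^2$, we have $D^2\leq\cH\leq(1+4N^2)D^2$. Therefore
\[
\cH'\leq-\lambda\mu D^2\leq-\frac{\lambda\mu}{1+4N^2}\,\cH ,
\]
and by Gr\"onwall's lemma
\begin{equation}\label{e:final}
D(t)^2\leq(1+4N^2)\,D(0)^2\exp\Big(-\frac1{1+4N^2}\int_0^t\lambda\mu\dd s\Big).
\end{equation}
Insert $\mu\geq|B(0,\delta/2)|\,\rho_-/M$ and take the supremum over $\mathbf{e}$ to obtain \eqref{e:rate}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global regularity in 1D}\label{s:1D}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section proves Theorem~\ref{t:1D}. We reduce the system to a scalar equation, bound the density, and show that a H\"older bound controls all Sobolev norms. We then prove the H\"older bound and construct the solution. Throughout, $1\leq\alpha<2$.

We use two standard facts about Sobolev spaces on a circle.
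\begin{itemize}
\item[(S1)] If $G$ is smooth on a compact interval containing the range of $f$, and $\sigma>0$, then $\|G(f)\|_{H^\sigma}\leq C(1+\|f\|_{H^\sigma})$. The constant depends on $\sigma$, the interval, and finitely many derivatives of $G$; see \cite[Chapter 2]{BCD}.
\item[(S2)] If $X$ is a diffeomorphism of circles with $X'\geq c>0$ and $X'\in H^{\sigma_0}$, $\sigma_0\geq2$, then composition with $X$ and with $X^{-1}$ is bounded on $H^\sigma$ for $0\leq\sigma\leq\sigma_0+1$. The bounds depend on $c$ and $\|X'\|_{H^{\sigma_0}}$; see \cite{IKT}.
\end{itemize}

\subsection{Mass coordinates and the conservation law}\label{s:mass}
A solution in the class \eqref{e:class} belongs to $C_tC^2_x$ and stays non-vacuous, so it is classical. Let $X_0$ be the inverse of $x\mapsto\int_0^x\rho_0$, and let $X(t,\xi)$ be the particle path starting at $X_0(\xi)$. Then $X(t,\xi+M)=X(t,\xi)+2\pi$, and the mass between $X(t,\xi)$ and $X(t,\zeta)$ is $|\xi-\zeta|$. The functions
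\[
v=X_\xi=\frac1{\rho(t,X)},\qquad w=X_t=u(t,X)
\]
are $M$-periodic, and \eqref{e:main} is equivalent to $w_t=Lw$, where
\begin{equation}\label{e:L}
Lf(\xi)=\pv\int_\R K(\xi,\zeta)\big(f(\zeta)-f(\xi)\big)\dd\zeta,\qquad K(\xi,\zeta)=\frac{\psi(|X(\zeta)-X(\xi)|)}{|\zeta-\xi|}.
\end{equation}
The principal values in the two coordinate systems agree: the truncations at scale $\varepsilon$ differ on an interval of length $O(\varepsilon^2)$, where the integrand is $O(\varepsilon^{-\alpha})$. The kernel $K$ is symmetric and depends only on $v$.

For $z>0$ put $\Delta_\pm=|\delta_{\pm z}X(\xi)|$, and define
\[
F[X](\xi)=\int_0^\infty\big(\Psi(\Delta_+)-\Psi(\Delta_-)\big)\frac{\dd z}z,\qquad\Psi(r)=-\int_r^\infty\psi .
\]
This too depends only on $v$. For $X,f\in C^2$ the derivative of $F$ in the direction $f$ is
\begin{equation}\label{e:DF}
\int_0^\infty\big(\psi(\Delta_+)\delta_zf+\psi(\Delta_-)\delta_{-z}f\big)\frac{\dd z}z=Lf .
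\end{equation}
Both integrands have bounded support and are $O(z^{1-\alpha})$, since $\Delta_+-\Delta_-=O(z^2)$; this justifies the differentiation. In particular $\partial_tF=Lw$ and $\partial_\xi F=Lv$. Thus $w_t=Lw$ says precisely that $Q=w-F$ does not depend on time. The system has become
\begin{equation}\label{e:scalar}
X_t=F[X]+Q(\xi).
\end{equation}
Differentiating in $\xi$ and in $t$, with $q=Q'$, gives
\begin{equation}\label{e:vw}
v_t=w_\xi=Lv+q,\qquad w_t=Lw .
\end{equation}
In the original variables, $q=(e_0/\rho_0)\circ X_0$.

By (S1) and (S2), the data of Theorem~\ref{t:1D} satisfy $v_0\in H^{s+\alpha}$ and $w_0\in H^{s+1}$. By \eqref{e:bounded} with $\sigma=s+\frac\alpha2$, the norm $\|F[X_0]\|_{H^{s+1}}$ is bounded in terms of $\min v_0$ and $\|v_0\|_{H^{s+\alpha}}$. We may therefore regard $(v_0,Q)\in H^{s+\alpha}\times H^{s+1}$ as the data.

In Sections~\ref{s:density}--\ref{s:holder} we consider a smooth solution of \eqref{e:scalar} on $[0,T]$ with $v>0$. The constants $c,C>0$ depend only on $h,\alpha,s,M$, and on upper bounds for $T$, $1/\min v_0$, $\|v_0\|_{H^{s+\alpha}}$ and $\|Q\|_{H^{s+1}}$.

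\subsection{Bounds on the density}\label{s:density}

\begin{lemma}\label{l:density}
With constants independent of $T$, we have $|w|+|F|\leq C$ and $c\leq v\leq C(1+t)$.
\end{lemma}

\begin{proof}
The maximum principle for \eqref{e:vw} gives $|w|\leq|w_0|_\infty$ and $v\leq\max v_0+t|q|_\infty$. Hence $F=w-Q$ is bounded.

At a point $\xi$ where $v$ attains its minimum $v_-$, the integrand of $Lv$ is nonnegative. Keep only those $\zeta=\xi+z$ with $\varepsilon<\delta_zX<R_0$. They satisfy $0<z<M$, and $\partial_z\delta_zX=v(\xi+z)$. So
\[
Lv(\xi)\geq\frac1M\int_{\{\varepsilon<\delta_zX<R_0\}}\psi(\delta_zX)\big(v(\xi+z)-v_-\big)\dd z\geq\frac1M\int_\varepsilon^{R_0}\psi(r)\dd r-v_-\sup_{r\geq\varepsilon}\psi(r).
\]
As $\alpha\geq1$, we can fix $\varepsilon$ so that the first term on the right exceeds $|q|_\infty+1$. Then $v_-'\geq1-Cv_-$ almost everywhere, which gives the lower bound.
\end{proof}

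Consequently, on $[0,T]$ we have $c|z|\leq|\delta_zX|\leq C|z|$, and
\begin{equation}\label{e:K}
K(\xi,\xi+z)\leq C|z|^{-1-\alpha},\qquad K(\xi,\xi+z)\geq c|z|^{-1-\alpha}\ \text{ if }|\delta_zX|<R_0 .
\end{equation}

\subsection{Propagation of regularity}

\begin{proposition}[{\bf H\"older bounds control Sobolev norms}]\label{p:sob}
Suppose that $\|v(t)\|_{C^\gamma}\leq C$ on $[0,T]$ for some $\gamma\in(0,1)$. Then
\begin{equation}\label{e:apriori}
\sup_{t\leq T}\big(\|v\|_{H^{s+\alpha}}+\|w\|_{H^{s+1}}\big)+\int_0^T\|w\|^2_{H^{s+1+\alpha/2}}\dd t\leq C .
\end{equation}
Also $\int_0^T\|v\|^2_{H^{s+1+\alpha/2}}\dd t\leq C\big(1+\|q\|^2_{H^{s+1-\alpha/2}}\big)$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{l:comm} of the Appendix. By \eqref{e:H2}, $\ddt|v''|_2^2\leq C+2|q''|_2|v''|_2$, so $v$ is bounded in $H^2$. Now \eqref{e:coercive} applies, and for every $\sigma\geq2$ it gives
\begin{align}
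\ddt\|v\|^2_{H^\sigma}+c\|v\|^2_{H^{\sigma+\alpha/2}}&\leq C\|v\|^2_{H^\sigma}+C\|q\|^2_{H^{\sigma-\alpha/2}},\label{e:ven}\\
\ddt\|w\|^2_{H^\sigma}+c\|w\|^2_{H^{\sigma+\alpha/2}}&\leq C\big(1+\|v\|^2_{H^\sigma}\big)\|w\|^2_{H^\sigma}.\label{e:wen}
\end{align}
With $\sigma=s+\frac\alpha2$, \eqref{e:ven} bounds $v$ in $L^\infty_tH^{s+\alpha/2}\cap L^2_tH^{s+\alpha}$. Since $\alpha\geq1$, the coefficient in \eqref{e:wen} with $\sigma=s+1$ is then integrable in time. This gives both bounds on $w$. Next, apply \eqref{e:coercive} with $\sigma=s+\frac\alpha2$ to the relation $Lv=w_\xi-q$:
\[
c\|v\|^2_{H^{s+\alpha}}\leq C\|v\|^2_{H^{s+\alpha/2}}+\|w_\xi-q\|_{H^s}\|v\|_{H^{s+\alpha}} .
\]
This completes \eqref{e:apriori}. The last assertion follows from \eqref{e:ven} with $\sigma=s+1$.
\end{proof}

\subsection{H\"older continuity of the density}\label{s:holder}
The kernel $K(\xi,\xi+z)$ is not even in $z$, so $L$ contains a drift. A direct estimate of this drift would cost a derivative of $v$. However, measured in the physical coordinate $X$, the drift is a multiple of $F$ up to harmless terms, and $F$ is bounded.

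\begin{lemma}[{\bf The drift}]\label{l:drift}
For $0<\ell\leq1$, the function
\[
b_\ell(\xi)=\pv\int_{|z|<\ell}K(\xi,\xi+z)\,\delta_zX(\xi)\dd z
\]
satisfies $|b_\ell|\leq C\ell^{1-\alpha}$.
\end{lemma}

\begin{proof}
Let $G(r)=r\psi(r)+(\alpha-1)\Psi(r)$, so that $G'(r)=h'(r)r^{1-\alpha}$. Then
\begin{align*}
b_\ell&=\int_0^\ell\big(\Delta_+\psi(\Delta_+)-\Delta_-\psi(\Delta_-)\big)\frac{\dd z}z\\
&=\int_0^\ell\big(G(\Delta_+)-G(\Delta_-)\big)\frac{\dd z}z-(\alpha-1)F+(\alpha-1)\int_\ell^\infty\big(\Psi(\Delta_+)-\Psi(\Delta_-)\big)\frac{\dd z}z .
\end{align*}
Since $cz\leq\Delta_\pm\leq Cz$, the mean value theorem bounds the two integrands in the last line by $Cz^{1-\alpha}$ and $Cz^{-\alpha}$, respectively. The first two terms are thus at most $C$ in absolute value. The third vanishes if $\alpha=1$, and is $O(\ell^{1-\alpha})$ if $\alpha>1$.
\end{proof}

\begin{proposition}[{\bf H\"older bound}]\label{p:holder}
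There are $\gamma\in(0,\frac12]$ and $\Lambda$, with the same dependence as $C$, such that $|v(\xi)-v(\eta)|\leq\Lambda|X(\xi)-X(\eta)|^\gamma$ on $[0,T]$. In particular $\|v(t)\|_{C^\gamma}\leq C$.
\end{proposition}

\begin{proof}
Write $\omega_\eta(\zeta)=|X(\zeta)-X(\eta)|^\gamma$ and $r=|X(\xi)-X(\eta)|$. Until the last line, the constants $c,C$ do not depend on $\gamma\in(0,\frac12]$ or on $\Lambda$.

\step{1}{the barrier}
We claim that
\begin{equation}\label{e:barrier}
L\omega_\eta(\xi)\leq C\gamma\,r^{\gamma-\alpha}\qquad\text{if }0<r\leq1 .
\end{equation}
Let $\ell=r/(1+\sup v)$, so that $|\delta_zX|<r|z|/\ell$. For $|z|<\ell$, concavity gives $\delta_z\omega_\eta(\xi)\leq\pm\gamma r^{\gamma-1}\delta_zX(\xi)$, where $\pm$ is the sign of $\xi-\eta$. These $z$ contribute at most $\gamma r^{\gamma-1}|b_\ell|\leq C\gamma r^{\gamma-\alpha}$, by Lemma~\ref{l:drift}. For $|z|\geq\ell$, convexity of $\gamma\mapsto y^\gamma$ gives
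\[
\delta_z\omega_\eta(\xi)\leq r^\gamma\big((1+|z|/\ell)^\gamma-1\big)\leq2\gamma r^\gamma(1+|z|/\ell)^{1/2}.
\]
By \eqref{e:K}, these $z$ contribute at most $C\gamma r^\gamma\ell^{-\alpha}$. This proves \eqref{e:barrier}.

\step{2}{comparison of two points}
Consider
\[
\Phi(t,\xi,\eta)=v(\xi)-v(\eta)-\Lambda|X(\xi)-X(\eta)|^\gamma .
\]
For large $\Lambda$ it is nonpositive at $t=0$. Suppose that it is positive somewhere. It is periodic under joint shifts of $\xi$ and $\eta$, and tends to $-\infty$ with $|\xi-\eta|$. So it attains a maximum $\Phi_*>0$ at some $(t,\xi,\eta)$ with $t>0$ and $\xi\neq\eta$. There $\Lambda r^\gamma\leq C$, so $3r<R_0$ once $\Lambda$ is large in terms of $\gamma$. Since $\Phi_t\geq0$ at this point, \eqref{e:vw} gives
\begin{equation}\label{e:touch}
0\leq Lv(\xi)-Lv(\eta)+2|q|_\infty+2\Lambda\gamma r^{\gamma-1}|w|_\infty .
\end{equation}
Let $\Phi_1=\Phi(t,\cdot,\eta)$ and $\Phi_2=\Phi(t,\xi,\cdot)$. Then
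\[
Lv(\xi)-Lv(\eta)=L\Phi_1(\xi)+L\Phi_2(\eta)+\Lambda L\omega_\eta(\xi)+\Lambda L\omega_\xi(\eta).
\]
The first two terms have nonpositive integrands, so we may restrict both to
\[
I=\big\{\zeta:\ r\leq X(\zeta)-\max\{X(\xi),X(\eta)\}\leq2r\big\}.
\]
We have $|I|\geq cr$. On $I$, both $K(\xi,\zeta)$ and $K(\eta,\zeta)$ are at least $cr^{-1-\alpha}$, and
\[
\big(\Phi_1(\zeta)-\Phi_*\big)+\big(\Phi_2(\zeta)-\Phi_*\big)=-\Phi_*+\Lambda\big(r^\gamma-\omega_\eta(\zeta)-\omega_\xi(\zeta)\big)\leq-\Lambda r^\gamma .
\]
Hence $L\Phi_1(\xi)+L\Phi_2(\eta)\leq-c\Lambda r^{\gamma-\alpha}$. Using \eqref{e:barrier} twice, and $r^{\gamma-1}\leq r^{\gamma-\alpha}$, we deduce from \eqref{e:touch} that
\[
0\leq(C\gamma-c)\Lambda r^{\gamma-\alpha}+2|q|_\infty .
\]
Fix $\gamma$ with $C\gamma\leq c/2$. As $r^{\gamma-\alpha}\geq1$, this is a contradiction for $\Lambda$ large.
\end{proof}

\subsection{Construction of the solution}

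\begin{proof}[{\bf Proof of Theorem \ref{t:1D}}]\mbox{}

\step{1}{smooth data}
Let $v_0>0$ and $Q$ be smooth, and let $\Pi_j$ project onto the first $j$ Fourier modes. Solve the ordinary differential equation $v_t=\Pi_j(Lv+q)$ with $v(0)=\Pi_jv_0$, for $j$ large. As long as $v\geq\frac12\min v_0$ and $\|v\|_{H^2}\leq2\|v_0\|_{H^2}$, estimate \eqref{e:ven} holds for every $\sigma\geq2$, uniformly in $j$. Together with \eqref{e:bounded}, it also bounds $v_t$ in every $H^\sigma$. In particular, the two conditions persist for a time that depends only on $q$, $\min v_0$ and $\|v_0\|_{H^{2+\alpha}}$. By compactness, $v_t=Lv+q$ has a smooth positive solution up to that time.

Put $w=F+Q$ and $X=X_0+\int_0^tw\dd t'$. Then $w_\xi=v_t$, so $X_\xi=v$ and $X$ solves \eqref{e:scalar}. By Lemma~\ref{l:density} and Propositions~\ref{p:sob} and~\ref{p:holder}, the quantities $1/\min v$ and $\|v\|_{H^{2+\alpha}}$ stay bounded on bounded time intervals. So the solution extends to all $t\geq0$.

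\step{2}{general data}
Mollify $v_0$ and $Q$. The resulting solutions satisfy Lemma~\ref{l:density} and Proposition~\ref{p:sob} uniformly. On $[0,T]$, the pairs $(v,w)$ are bounded in $H^3$, and by \eqref{e:vw} their time derivatives are bounded in $L^\infty$. A subsequence therefore converges in $C([0,T];C^2)$ for every $T$. This suffices to pass to the limit in \eqref{e:scalar} and \eqref{e:vw}. The limit inherits all the bounds, and is weakly continuous in $H^{s+\alpha}\times H^{s+1}$.

By (S1) and (S2), the functions $\rho=(1/v)\circ X^{-1}$ and $u=w\circ X^{-1}$ solve \eqref{e:main} in the class \eqref{e:class}. Lemma~\ref{l:density} gives $c/(1+t)\leq\rho\leq C$, and Theorem~\ref{t:flock} gives flocking.

\step{3}{uniqueness}
Two solutions with the same data give solutions $X_1,X_2$ of \eqref{e:scalar} with the same $X_0$ and $Q$. By \eqref{e:DF}, the periodic function $Y=X_1-X_2$ satisfies $Y_t=\int_0^1L_\theta Y\dd\theta$, where $L_\theta$ is the operator \eqref{e:L} for $\theta X_1+(1-\theta)X_2$. By symmetry of the kernel, $\langle L_\theta Y,Y\rangle\leq0$. Hence $Y\equiv0$.

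\step{4}{the equivalence \eqref{e:iff}}
By (S1) and (S2) we may replace $\rho$ by $v$, and $e_0$ by $q$. If $q\in H^{s+1-\alpha/2}$, the last assertion of Proposition~\ref{p:sob} passes to the limit in Step 2. Conversely, suppose that $v\in L^2_{\rm loc}H^{s+1+\alpha/2}$. At almost every time both $v$ and $w$ lie in $H^{s+1+\alpha/2}$. Then $q=w_\xi-Lv\in H^{s+1-\alpha/2}$, by \eqref{e:bounded} with $\sigma=s+1$ and because $\alpha\geq1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extensions and discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Section~\ref{s:flock} uses the kernel only through its sign, the energy balance \eqref{e:energy}, and the lower bound \eqref{e:lower}. It also allows $\lambda$ to depend on time. We record three consequences.

\begin{remark}[{\bf Other topological kernels}]
The kernels
\[
h(|\bx-\by|)\,|\bx-\by|^{\tau-n-\alpha}\,m_t(\Omega(\bx,\by))^{-\tau/n},\qquad n\leq\tau\leq n+\alpha,
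\]
of \cite[Section 5]{ST} satisfy \eqref{e:lower} with $\lambda=h_0M^{1-\tau/n}$. So \eqref{e:rate} holds for them, with $\kappa$ depending also on $M$ and $\tau$.
\end{remark}

\begin{remark}[{\bf General symmetric kernels}]
Suppose only that $\phi\geq0$ is symmetric, that $\phi\geq\lambda_0>0$ for $|\bx-\by|<R_0$, and that the energy balance holds. Then \eqref{e:lower} is true with $\lambda=\lambda_0M\mu(t)$, and \eqref{e:final} gives $\cA(t)\leq C\cA(0)\exp(-c\int_0^t\rho_-^2\dd s)$. This recovers the flocking criterion of \cite[Theorem 1.1]{ST}, now in the uniform norm.
\end{remark}

\begin{remark}[{\bf Faster rates}]
If the density stays bounded below, \eqref{e:rate} gives exponential flocking. In one dimension this happens whenever $e_0\leq0$, since $\max v$ is then nonincreasing. Because $e_0$ has mean zero, this is exactly the case $e_0\equiv0$, for which \cite[Section 5]{ST} gives the rate $o(t^{-1/2})$.
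\end{remark}

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Commutator estimates}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here $v$ is any smooth $M$-periodic function with $0<\underline v\leq v\leq\overline v$, and $L$ is the operator \eqref{e:L} with $X_\xi=v$. Constants may depend on $h,\alpha,M,\underline v,\overline v$. The inner product of $H^\sigma$ is $\langle J^\sigma f,J^\sigma g\rangle$, where $J=(1-\partial^2)^{1/2}$.

\begin{lemma}\label{l:comm}
{\rm(i)} Let $\sigma\geq2$ and $S=\|f\|_{H^\sigma}+\|f\|_{H^2}\|v\|_{H^\sigma}$. With constants depending also on $\sigma$ and on a bound for $\|v\|_{H^2}$,
\begin{align}
\langle Lf,f\rangle_{H^\sigma}&\leq-c\|f\|^2_{H^{\sigma+\alpha/2}}+CS^2,\label{e:coercive}\\
\|Lf\|_{H^{\sigma-\alpha/2}}&\leq C\big(\|f\|_{H^{\sigma+\alpha/2}}+S\big).\label{e:bounded}
\end{align}
By approximation, \eqref{e:bounded} holds for all $f,v\in H^{\sigma+\alpha/2}$.

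{\rm(ii)} Let $0<\gamma<1$. With a constant depending also on $\gamma$ and on a bound for $\|v\|_{C^\gamma}$,
\begin{equation}\label{e:H2}
\langle(Lv)'',v''\rangle\leq C .
\end{equation}
\end{lemma}

\begin{proof}
Write $f_z(\xi)=\int_0^1f(\xi+\theta z)\dd\theta$. Then $\delta_zf=zf_z'$, and $f\mapsto f_z$ does not increase Sobolev or H\"older norms. We have
\[
K(\xi,\xi+z)=k_z(\xi)|z|^{-1-\alpha},\qquad k_z=h(|z|v_z)\,v_z^{-\alpha}.
\]
Thus $k_z\geq0$ is a smooth function of $v_z$, uniformly in $z$. It vanishes for $|z|\geq Z$ and exceeds $c$ for $|z|<z_0$, for suitable constants $0<z_0<Z$.

Let $P$ be $J^\sigma$ or $\partial^2$. By symmetry of $K$, $\langle Lf,g\rangle=-\frac12\int\langle k_z\delta_zf,\delta_zg\rangle|z|^{-1-\alpha}\dd z$. Replacing $g$ by $P^2g$, we get
\[
\langle PLf,Pg\rangle=-\frac12\int_{|z|<Z}\big\langle k_z\delta_zPf+zR_z,\ \delta_zPg\big\rangle\frac{\dd z}{|z|^{1+\alpha}},\qquad R_z=[P,k_z]f_z' .
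\]
By Plancherel's theorem, the integral of $|\delta_zg|_2^2|z|^{-1-\alpha}$ over $|z|<z_0$, or over $|z|<Z$, is comparable to $\|g\|^2_{\dot H^{\alpha/2}}$. Put $\cR^2=\int_{|z|<Z}|R_z|_2^2|z|^{1-\alpha}\dd z$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{e:master}
\begin{aligned}
\langle PLf,Pf\rangle&\leq-c\|Pf\|^2_{\dot H^{\alpha/2}}+C\cR^2,\\
|\langle PLf,Pg\rangle|&\leq C\big(\|Pf\|_{\dot H^{\alpha/2}}+\cR\big)\|Pg\|_{\dot H^{\alpha/2}}.
\end{aligned}
\end{equation}
The weight $|z|^{1-\alpha}$ is integrable, so it remains to estimate $R_z$ for each fixed $z$.

(i) Take $P=J^\sigma$. Its symbol $\langle j\rangle^\sigma$ satisfies $|\langle j\rangle^\sigma-\langle l\rangle^\sigma|\leq C|j-l|(\langle l\rangle^{\sigma-1}+\langle j-l\rangle^{\sigma-1})$. Young's convolution inequality and $\|\hat g\|_{\ell^1}\leq C\|g\|_{H^1}$ then give the usual commutator bound
\[
|[J^\sigma,k]g|_2\leq C\big(\|k\|_{H^2}\|g\|_{H^{\sigma-1}}+\|k\|_{H^\sigma}\|g\|_{H^1}\big).
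\]
By (S1), $\|k_z\|_{H^2}\leq C$ and $\|k_z\|_{H^\sigma}\leq C\|v\|_{H^\sigma}$. Hence $\cR\leq CS$, and \eqref{e:master} implies \eqref{e:coercive} and, by duality, \eqref{e:bounded}.

(ii) Take $P=\partial^2$ and $f=v$. Then $R_z=2k_z'v_z''+k_z''v_z'$, so $|R_z|\leq C(|v_z'||v_z''|+|v_z'|^3)$. By the H\"older and Young inequalities,
\[
|R_z|_2\leq C\big(|v_z'|_6^3+|v_z''|_3^{3/2}\big).
\]
For periodic $g$, integration by parts gives $|g'|_6^2\leq5|g|_\infty|g''|_3$ and $|g''|_3^2\leq2|g'|_6|g'''|_2$. Therefore
\[
|g'|_6^3+|g''|_3^{3/2}\leq C\big(|g|_\infty^2+|g|_\infty^{1/2}\big)|g'''|_2 .
\]
Split $v_z=g+\tilde g$, where $\tilde g$ is the mollification of $v_z$ at scale $\varepsilon<1$. Then $|g|_\infty\leq C\varepsilon^\gamma$ and $|g'''|_2\leq2|v_z'''|_2$, while $\tilde g'$ and $\tilde g''$ are bounded by some $C_\varepsilon$. So $|R_z|_2\leq C\varepsilon^{\gamma/2}|v_z'''|_2+C_\varepsilon$. Since $zv_z'''=\delta_zv''$, this gives
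\[
\cR^2\leq C\varepsilon^\gamma\|v''\|^2_{\dot H^{\alpha/2}}+C_\varepsilon .
\]
For small $\varepsilon$ the first term is absorbed in \eqref{e:master}, and \eqref{e:H2} follows.
\end{proof}

\end{document}
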